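# Crossover in the log-gamma polymer from a convergent string expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating function of the half-flat log-gamma polymer is written as an absolutely convergent sum over strings, with the interactions between strings retained. For the solvable form of the slope, this gives the GUE–GOE crossover distribution and its first correction, of exact order $t^{-2/3}$. The expansion is uniform up to the weak-noise regime. A comparison argument then proves the crossover, with a polynomial rate, for the homogeneous polymer with any slope and endpoint in the crossover window.

## 1 Introduction and conclusions

In the Kardar–Parisi–Zhang (KPZ) class, droplet initial data lead to the GUE Tracy–Widom law $F_2$, and flat data lead to the GOE law $F_1$. Half-flat data interpolate between the two. The interpolating Airy$_{2\to1}$ process was found in the totally asymmetric exclusion process [3], and its marginals were obtained for the KPZ equation by the replica method [2].

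The log-gamma polymer [5] is a solvable lattice model at positive temperature. Its site weights $\omega$ are independent, and $1/\omega$ has the Gamma law of shape $\gamma$. Paths make steps $\pm\frac12$. The half-flat partition function with slope $w$ is
$$Z_w(x,t)=\sum_{y\in\mathbb Z,\ y\le0}e^{wy}\,Z(x,t|y,0),$$
where $Z(x,t|y,0)$ sums the products of weights over paths from $(y,0)$ to $(x,t)$. Grange [1] predicted its crossover using the Bethe Ansatz of [6]. That derivation assumes a norm formula, completeness of string states and a continuation in the number of replicas. It also discards the inter-string factors of the overlap.

Those factors are the main obstacle to a proof. Bisi and Zygouras [7] found a multiple contour integral for the generating function, but its asymptotics were left open. The zero-temperature case is treated in [8]. Similar factors occur for the half-flat asymmetric exclusion process [9], where Dimitrov and Murthy [10] controlled them for strong asymmetry. At fixed $\gamma$, Zhang [11] proved convergence of the polymer to the directed landscape. This identifies the limit once distant endpoints are controlled, but gives no rate, no correction term and no uniformity in $\gamma$. We obtain all three.

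Let $\psi=\Gamma'/\Gamma$, and set
$$\theta=\frac\gamma2,\quad N=\frac{t+1}2,\quad \sigma=\big(N|\psi''(\theta)|\big)^{1/3},\quad \hat x=\frac{\psi'(\theta)x}{\sigma^2},\quad \hat w=\frac{\sigma w}{2\psi'(\theta)},\quad \mu_0=-(t+1)\psi(\theta).$$
All contours below are upward vertical lines, and each differential on them includes a factor $1/(2\pi i)$. Define $F_\tau(s)=\det(1-K_\tau)_{L^2(s,\infty)}$, where
$$K_\tau(X,Y)=\int_{\Re z=-b}\int_{\Re v=2b}\frac{2v}{v^2-z^2}\,\frac{e^{v^3/3+\tau v^2-Xv}}{e^{z^3/3+\tau z^2-Yz}}\,dv\,dz,\qquad b>|\tau|. \tag{1}$$
Then $F_\tau$ is the law of $\mathcal A_{2\to1}(\tau)-\min(0,\tau)^2$ [3,4]. The parameter $\tau$ is real, and $F_1,F_2$ always denote the Tracy–Widom laws.

**Theorem 1.** Fix $\gamma,T>0$ and $s_0\in\mathbb R$. Uniformly in $|\hat x|,|\hat w|\le T$ and $s\ge s_0$, with $\tau=-\hat x-\hat w$,
$$\mathbb P\Big(\log Z_w(x,t)\le\mu_0+\sigma(s+\hat w^2+2\hat w\hat x)\Big)=F_\tau(s)+O(t^{-1/9}\log t).$$

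A sharp result holds when the slope is produced by the environment, as in [7]. For even $t$, let $Z^\kappa$ be $Z_0(0,t)$ with the shape changed to $\gamma+2\kappa$ at the sites $(y,t')$ satisfying $y\le-t'/2$. Section 5.2 shows that this acts as the slope $w=2\kappa\psi'(\theta)$. The case $\kappa=0$ is the homogeneous polymer. Put
$$q(z)=\frac{\pi^2}{6}z^2-\frac{\psi'(\theta)}2(z+\tau)^2-\frac{\psi^{(4)}(\theta)}{60\,\psi''(\theta)}(z+\tau)^5 .$$
Let $K^q_\tau$ be (1) with the factor $q(z)-q(v)$ inserted, and let
$$R(s)=\partial_\eta\det(1-K_\tau-\eta K_\tau^q)_{L^2(s,\infty)}\big|_{\eta=0}.$$

**Theorem 2.** Fix $\gamma_0,T>0$ and $s_0\in\mathbb R$, and take $\kappa=-\tau/\sigma$. As $\sigma\to\infty$, uniformly in $\gamma\ge\gamma_0$, $|\tau|\le T$ and $s\ge s_0$,
$$\mathbb P\Big(\log Z^\kappa\le\mu_0+\sigma(s+\tau^2)\Big)=F_\tau(s)+\sigma^{-2}R(s)+o(\sigma^{-2}).$$
For every $\gamma$ and $\tau$, the function $R$ is not identically zero on $[s_0,\infty)$.

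At fixed $\gamma$ the rate is therefore exactly $t^{-2/3}$. Since $\sigma^3\asymp t/\gamma^2$, Theorem 2 also covers every weak-noise scaling with $t/\gamma^2\to\infty$. The correction is a one-string term, so the determinantal form proposed in [1] holds one order beyond the limit, with a modified kernel. The exponent $1/9$ in Theorem 1 comes from the comparison argument and is not claimed to be optimal.

Section 2 recalls the starting formula. Section 3 converts it into a string expansion and bounds the inter-string factors. Section 4 takes the large-time limit and proves Theorem 2. Section 5 proves Theorem 1 and gives the GUE and GOE limits.

## 2 Review of the model and quantities of interest

### 2.1 Solvable trapezoids

Reading paths backwards in matrix coordinates gives
$$Z_w(x,t)=\sum_{r=0}^{n-1}e^{-wr}Z_r,\qquad m+n=t+2,\quad m-n=2x,$$
where $Z_r$ is the partition function from $(1,1)$ to $(n-r,m+r)$.

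A *solvable trapezoid* has sites $i\le n$, $i+j\le2n$. The shape at $(i,j)$ is $\alpha_i+\beta_j$ for $j<n$, and $\alpha_i+\alpha_{2n-j}$ for $j\ge n$. Its partition function $Z$ sums over paths from $(1,1)$ to the line $i+j=2n$. The choice $\alpha_i=\theta+\kappa$, $\beta_j=\theta-\kappa$ gives $Z^\kappa$.

### 2.2 Starting formula

For $u>0$, on lines $\Re\lambda_i=\delta>\max\alpha_j$,
$$\mathbb E e^{-uZ}=\frac1{n!}\int\frac{\prod_{i,j}\Gamma(\lambda_i-\alpha_j)}{\prod_{i\ne j}\Gamma(\lambda_i-\lambda_j)}\,\frac{\Psi(\lambda)}{\Psi(\alpha)}\,d\lambda, \tag{2}$$
$$\Psi(\lambda)=u^{-\sum\lambda_i}\frac{\prod_{i,j}\Gamma(\lambda_i+\alpha_j)\prod_{i,j}\Gamma(\lambda_i+\beta_j)}{\prod_{i<j}\Gamma(\lambda_i+\lambda_j)}.$$

Theorem 3.16 of [7] states (2) for positive parameters and a trapezoid with one more $\beta$-column. Let the first column have parameter $\beta\to\infty$, and replace $u$ by $\beta u$. Then $\beta Z$ converges to the partition function without that column. The factors $\beta^{\alpha_i-\lambda_i}\Gamma(\lambda_i+\beta)/\Gamma(\alpha_i+\beta)$ tend boundedly to $1$. By Stirling's formula, the rest of the integrand is at most a polynomial times $e^{-\pi\sum|\Im\lambda_i|}$. This proves (2), which extends by analyticity to $\beta_j>-\min\alpha_i$.

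### 2.3 The padded polymer

To treat $x\neq0$ we add $I$ rows and $J$ columns at the fixed end. Take $\theta'=2\theta$ if $x>0$ and $\theta'=\theta/2$ if $x<0$. Choose positive integers $I,J=O(|x|)$ with
$$n+I=m+J,\qquad I\psi'(\theta')-J\psi'(\theta)=O(1). \tag{3}$$
For $x=0$ take $I=J=0$. The *padded polymer* is the solvable trapezoid with $n+I$ rows and parameters
$$\alpha_i=\theta'+\kappa\ \ (i\le I),\qquad \alpha_i=\theta+\kappa\ \ (i>I),\qquad \beta_j=\theta-\kappa .$$
Write $\mu_1=-I\psi(\theta')-J\psi(\theta)$.

## 3 The string expansion of the generating function

### 3.1 The expansion

For a solvable trapezoid, define
$$G(z)=\Gamma(1+2z)^{1/2}\,\frac{\prod_{j=1}^{n-1}\Gamma(\beta_j+z)}{\prod_{i=1}^n\Gamma(\alpha_i-z)}.$$
As $|y|\to\infty$, we have $|G(c+iy)|\asymp|y|^{\nu(c)}$ with $\nu(c)=2nc+\sum\beta_j-\sum\alpha_i+\frac34$. Call $(c,d)$ *admissible* if
$$0<d\le\tfrac15,\quad 2c+d>0,\quad -\beta_j<c,\quad c+d<\alpha_i,\quad \nu(c)<-2,\quad \nu(c+d)>2 .$$

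A string is a pair $(z_i,v_i)$, and $v_i-z_i$ plays the role of its number of replicas. For $k$ strings put
$$S=\sum_i(v_i-z_i),\qquad \Delta_k=\det\Big[\frac{\pi}{\sin\pi(v_i-z_j)}\Big],\qquad \Delta_k'=\det\Big[\frac{2v_i}{v_i^2-z_j^2}\Big],$$
$$Q(z,v)=\sum_{i,j}\big[\log\Gamma(1+z_i+z_j)+\log\Gamma(1+v_i+v_j)-2\log\Gamma(1+z_i+v_j)\big].$$

**Theorem 3.** For admissible $(c,d)$ and $|\arg u|<\frac\pi2(1-3d)$,
$$\mathbb Ee^{-uZ}=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int_{\Re z_i=c}\int_{\Re v_i=c+d}u^S\,\Delta_k\,\Delta_k'\,e^{-Q/2}\prod_{i=1}^k\frac{G(z_i)}{G(v_i)}\,dv\,dz . \tag{4}$$
The integrals and the sum converge absolutely.

### 3.2 Bound on the inter-string factors

Let $\rho(\xi)=\sum_i(e^{-z_i\xi}-e^{-v_i\xi})$ and $d\pi(\xi)=d\xi/(\xi(e^\xi-1))$. We use Malmsten's formula
$$\log\Gamma(a)=\int_0^\infty\Big[(a-1)e^{-\xi}+\frac{e^{-a\xi}-e^{-\xi}}{1-e^{-\xi}}\Big]\frac{d\xi}\xi .$$
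Its constant and linear terms cancel in $Q$, so
$$Q=\int_0^\infty\rho^2\,d\pi,\qquad |Q|\le\mathcal E:=\int_0^\infty|\rho|^2\,d\pi .$$

Although $Q$ has order $k^2$ terms, the Coulomb energy of $\Delta_k$ dominates it. The regularisation in the proof follows Onsager's electrostatic argument [19].

**Lemma 1.** Let $\Re z_i=c\ge-\frac14$ and $\Re v_i=c+d$, with $0<d\le\frac15$. For $0\le\varphi\le\frac\pi2(1-3d)$,
$$|\Delta_k|\,e^{\mathcal E/2+\varphi|\Im S|}\le k^{k/4}(\pi/d)^k .$$

*Proof.* Write $Y=\sum e^{-i\xi\Im z_i}$, $V=\sum e^{-i\xi\Im v_i}$ and $C_a=\cosh((\frac12-a)\xi)$. By the reflection formula and Malmsten's formula, $-\log|\sin\pi(a+iy)|$ is, up to terms independent of $a$ and $y$, the cosine transform of $C_a/(\xi\sinh(\xi/2))$.

Evaluate $\Delta_k$ by Cauchy's product formula. In the numerator use $|\sinh\pi y|\le|\sin\pi(\frac d2+iy)|$, and then add and subtract the diagonal terms. This gives
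$$|\Delta_k|\le\Big(\frac\pi{\sin(\pi d/2)}\Big)^ke^{-\mathcal E'/2},\qquad \mathcal E'=\int_0^\infty\frac{A|Y-V|^2+B|Y+V|^2}{\xi\sinh(\xi/2)}\,d\xi,$$
where
$$A=\frac{C_{d/2}+C_d}2\ge1,\qquad B=\frac{C_{d/2}-C_d}2=\sinh\Big(\big(\tfrac12-\tfrac{3d}4\big)\xi\Big)\sinh\frac{d\xi}4\ge\frac{d\xi^2}{12}.$$

On the other hand,
$$\mathcal E=\int_0^\infty e^{-(2c+1/2)\xi}\,\frac{|a_+(Y-V)+a_-(Y+V)|^2}{2\xi\sinh(\xi/2)}\,d\xi,\qquad a_\pm=\frac{1\pm e^{-d\xi}}2 .$$
Here $a_+^2/A\le1$ and $a_-^2/B\le3d$. Cauchy–Schwarz gives $\mathcal E\le p\,\mathcal E'$ with $p=(1+3d)/2$. Hence
$$|\Delta_k|^p\,e^{\mathcal E/2}\le(\pi/d)^{pk}.$$

The entries of $e^{\pm i\pi S}\Delta_k=\det[\pi e^{\pm i\pi(v_i-z_j)}/\sin\pi(v_i-z_j)]$ have modulus at most $2\pi/\sin\pi d\le\pi/d$. Hadamard's inequality gives $|\Delta_k|e^{\pi|\Im S|}\le k^{k/2}(\pi/d)^k$. Raise this to the power $1-p$ and multiply by the previous bound. ∎

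The entries of $\Delta_k'$ are $\frac1{v-z}+\frac1{v+z}$, so $|\Delta'_k|\le C^kk^{k/2}$. The $k$-th term of (4) is therefore at most $C^kk^{3k/4}/k!^2$.

### 3.3 A determinant identity

We first omit the interaction. Suppose that $(c,d)$ is admissible, that $c>\frac12$, and that the $\alpha_i$ are distinct and smaller than $c+1$. For $u>0$ and $f$ bounded and analytic on $\Re z\ge c$, set
$$F(z)=u^{-z}\,\Gamma(2z)^{1/2}e^{f(z)}\prod_j\Gamma(\beta_j+z),\qquad \tilde G(z)=\frac{F(z)}{\prod_i\Gamma(\alpha_i-z)} .$$

**Lemma 2.** With the contours of (2) and (4),
$$\frac1{n!}\int\frac{\prod_{i,j}\Gamma(\lambda_i-\alpha_j)}{\prod_{i\ne j}\Gamma(\lambda_i-\lambda_j)}\prod_i\frac{F(\lambda_i)}{F(\alpha_i)}\,d\lambda=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\iint\Delta_k\det\Big[\frac1{v_i-z_j}\Big]\prod_i\frac{\tilde G(z_i)}{\tilde G(v_i)}\,dv\,dz. \tag{5}$$

The finite-rank step below is due to Borodin, Corwin and Remenik [12]. A determinant of this form for the point-to-point polymer appears in [13]. Here we need an arbitrary $f$.

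*Proof.* Let $c_2=c+d$, and let $H$ be the Hardy space of the half-plane $\Re\zeta<c_2$. For $h\in H$, define
$$g(v)=\int_{\Re z=c}\frac{\pi\,\tilde G(z)h(z)}{\sin\pi(v-z)}\,dz,\qquad \mathsf Th(\zeta)=\int_{\Re v=c_2}\frac{g(v)}{\tilde G(v)}\frac{dv}{v-\zeta}.$$
Splitting $\tilde G(z)$ into square roots writes $\mathsf T$ as a product of two Hilbert–Schmidt operators. By Andréief's identity, the right side of (5) is $\det(1-\mathsf T)$.

Choose $c_3$ slightly below $c_2+1$. Moving the $z$-line towards $c_2$ continues $g$ up to $\Re v=c_3$. The ratio $g/\tilde G$ decays in this strip, because $\nu$ is increasing. The residue theorem gives
$$g(v)+g(v-1)=\tilde G(v-1)h(v-1)\qquad(\Re v=c_3).$$
The ratio
$$\varrho(v)=\frac{\tilde G(v-1)}{\tilde G(v)}=\frac{F(v-1)}{F(v)\prod_i(\alpha_i-v)}$$
is analytic and $O(|v|^{-2n})$ on $\Re v\ge c_3$.

Move the $v$-line from $c_2$ to $c_3$, crossing only the poles $\alpha_j$. With $G_j=F(\alpha_j)/\prod_{i\ne j}\Gamma(\alpha_i-\alpha_j)$, we obtain
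$$\mathsf Th(\zeta)=\sum_j\frac{g(\alpha_j)}{G_j(\alpha_j-\zeta)}+\int_{\Re v=c_3}\varrho(v)\Big(h-\frac g{\tilde G}\Big)(v-1)\frac{dv}{v-\zeta}.$$
Call the sum $\mathsf T_0h$. By Cauchy's formula, $g/\tilde G-\mathsf Th$ extends to a bounded analytic function on $\Re v\ge c_3-1$. It contributes nothing to the last integral, as one sees by closing the contour to the right. Therefore
$$(1+\mathsf V)(1-\mathsf T)=1-\mathsf T_0,\qquad \mathsf Vh(\zeta)=\int_{\Re v=c_3}\frac{\varrho(v)h(v-1)}{v-\zeta}\,dv .$$

The operator $\mathsf V$ is trace class, by the same splitting. Its traces are the cyclic integrals
$$\operatorname{Tr}\mathsf V^p=\int\prod_{i=1}^p\frac{\varrho(v_i)\,dv_i}{v_{i+1}-v_i+1}.$$
They vanish when all the lines are translated to the right together. Thus $\det(1+\mathsf V)=1$ and $\det(1-\mathsf T)=\det(1-\mathsf T_0)$.

Compute the last determinant in the basis $1/(\alpha_i-\zeta)$, and move the $z$-line to $\delta\in(\max\alpha_i,\min\alpha_i+1)$. Since $\tilde G(\alpha_j)=0$, only the diagonal entries acquire a residue, and it cancels the identity matrix. This leaves
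$$\det\Big[\frac1{G_j}\int_{\Re z=\delta}\frac{\pi\,\tilde G(z)}{\sin\pi(z-\alpha_j)}\frac{dz}{\alpha_i-z}\Big].$$
Apply Andréief's identity and the product of Cauchy determinants
$$\det\Big[\frac\pi{\sin\pi(\lambda_i-\alpha_j)}\Big]\det\Big[\frac1{\alpha_j-\lambda_i}\Big]=\frac{\prod_{i,j}\Gamma(\lambda_i-\alpha_j)\Gamma(\alpha_j-\lambda_i)}{\prod_{i\ne j}\Gamma(\lambda_i-\lambda_j)\Gamma(\alpha_i-\alpha_j)}.$$
The result is the left side of (5). ∎

### 3.4 Proof of Theorem 3

Keep the assumptions of Section 3.3, and put $Q_0(z,v)=Q(z-\frac12,v-\frac12)$. With $f=0$ in $F$,
$$\frac{\Psi(\lambda)}{\Psi(\alpha)}=e^{-Q_0(\lambda,\alpha)/2}\prod_i\frac{F(\lambda_i)}{F(\alpha_i)}.$$

Take $f(z)=\sum_l\epsilon_le^{-\xi_lz}$ in (5), and differentiate at $\epsilon=0$. This inserts $\prod_l\rho(\xi_l)$ on both sides, with $\rho$ evaluated at $(\lambda,\alpha)$ on the left and at $(z,v)$ on the right. Integrating over the $\xi_l$ in equal pairs inserts any power of $Q_0$. Summing the exponential series inserts $e^{-Q_0/2}$.

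These exchanges are justified if both sides converge absolutely with $e^{\mathcal E/2}$ inserted, where $\mathcal E$ is evaluated at the points shifted by $-\frac12$. On the right this is Lemma 1. On the left the inserted factor is a constant times
$$\prod_{i<j}|\Gamma(\lambda_i+\bar\lambda_j)|\Big/\prod_{i,j}|\Gamma(\lambda_i+\alpha_j)| .$$
With $y_i=\Im\lambda_i$, the full integrand is then at most a polynomial times
$$\exp\Big(\frac\pi2\sum_{i<j}|y_i-y_j|-\frac{\pi n}2\sum_i|y_i|\Big)\le e^{-\frac\pi2\sum|y_i|}.$$
Finally, $\Gamma(1+a)=a\Gamma(a)$ and Cauchy's formula combine the rational factors into $\Delta'_k$. This gives (4) under the assumptions of Section 3.3.

For fixed $d$, the admissible triples $(\alpha,\beta,c)$ form an open convex set. Both sides of (4) are real-analytic on it, by Lemma 1 for the right side. If this set is non-empty, then $nd>2$. It then contains the point with $c=1$, $\alpha_i=\frac32+d$ and equal $\beta_j$ determined by $\nu(c)=-nd$. Nearby points with distinct $\alpha_i$ satisfy the assumptions of Section 3.3. Hence (4) holds on the whole set for $u>0$, and for complex $u$ by analyticity. ∎

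## 4 Large-time limit of the generating function

We treat the padded polymer with $\kappa=\hat w/\sigma$. Theorem 2 is the case $x=0$, $\hat w=-\tau$. Constants are uniform in $\gamma\ge\gamma_0$ when $x=0$, and may depend on $\gamma$ otherwise.

### 4.1 Saddle-point scaling

Define
$$h(a)=\log\frac{\Gamma(\theta+a)}{\Gamma(\theta-a)},\qquad \Xi(a)=(x+J)\log\Gamma(\theta+a)+x\log\Gamma(\theta-a)-I\log\Gamma(\theta'-a).$$
By (3), the three coefficients of $\Xi$ sum to zero. Also $\Xi'(0)=-\mu_1$ and $\Xi''(0)=2\sigma^2\hat x+O(1)$.

For $0<\varepsilon\le1/\sigma$ and $\zeta=z-\hat w$, let
$$\Phi_\varepsilon(z)=\frac{h(\varepsilon\zeta)-2\psi(\theta)\varepsilon\zeta}{\varepsilon^3|\psi''(\theta)|}+\frac12\log\frac{\Gamma(1+2\varepsilon z)\,\Gamma(\theta)^2}{\Gamma(\theta+\varepsilon\zeta)\Gamma(\theta-\varepsilon\zeta)}+\frac{\Xi(\varepsilon\zeta)-\Xi(0)-\Xi'(0)\varepsilon\zeta}{\varepsilon^2\sigma^2}.$$
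At $\varepsilon=1/\sigma$,
$$\log G(\varepsilon z)=\text{const}-(\mu_0+\mu_1)\varepsilon z+\Phi_\varepsilon(z).$$
At $\varepsilon=0$, we have $\Phi_0=-\zeta^3/3+\hat x\zeta^2$, up to an error $O(\sigma^{-2})$ in $\hat x$ when $x\ne0$.

Use the lines $\Re z=-b$ and $\Re v=2b$, with $b$ a large constant. Taylor's formula with integral remainder and the bound $|\psi^{(j)}(a+iy)|\le|\psi^{(j)}(a)|$, $j\geq1$, give on these lines
$$|\partial_\varepsilon^j\Phi_\varepsilon(z)|\le C_j(1+|z|)^{j+3}. \tag{6}$$

For the decay, note that
$$W_r(y):=\partial_r\log\Big|\frac{\Gamma(r+iy)}{\Gamma(r)}\Big|=\sum_{l\ge0}\frac{y^2}{(r+l)((r+l)^2+y^2)}.$$
Comparison with an integral shows that $W_r(y)/\log(1+y^2/r^2)$ lies between $\frac12$ and $\frac12+\frac1r$. Moreover,
$$\Re h(a+iy)-h(a)=\int_{\theta-a}^{\theta+a}W_r(y)\,dr.$$

Put $\mathcal L=(\theta/\varepsilon)^2\log(1+\varepsilon^2y^2/\theta^2)$. Since $|\psi''(\theta)|\le C\theta^{-2}$, the first term of $\Re\Phi_\varepsilon$ falls by at least $c'b\mathcal L$ between $-b$ and $-b+iy$. It rises by at least as much along the $v$-line.

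In each of the other two terms the exponents of the Gamma factors sum to zero, once the duplication formula is applied to $\Gamma(1+2\varepsilon z)$. Their variations are thus integrals of $W_r$ over intervals in $[c',C\theta]$, and are at most $C\mathcal L$.

Fix $b$ with $c'b-C\ge1$. The function $p\mapsto p\log(1+y^2/p)$ is increasing. Hence, for every $p$ and all sufficiently large $\sigma$,
$$|e^{\Phi_\varepsilon(-b+iy)}|+|e^{-\Phi_\varepsilon(2b+iy)}|\le C_p(1+|y|)^{-p}. \tag{7}$$
In particular, $(c,d)=(-b/\sigma,3b/\sigma)$ is admissible.

### 4.2 From the generating function to the distribution

The generating function only gives the law of $\log Z$ smoothed at unit scale, which is too coarse for Theorem 2. We therefore use Post–Widder inversion. Let $g_M$ be an independent Gamma variable of integer shape $M\le\sigma^3$. Then
$$\mathbb P(uZ\le g_M)=\sum_{j<M}\frac{(-u)^j}{j!}\,\partial_u^j\,\mathbb Ee^{-uZ}.$$
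At $u=Me^{-X}$, this operation replaces $u^S$ in (4) by $e^{-XS}m_M(S)$, where
$$m_M(S)=\frac{M^S\,\Gamma(M-S)}{\Gamma(M)\Gamma(1-S)}=-\oint\frac{a^{S-1}\,da}{(1-a/M)^M}.$$

Take as contour the positively oriented boundary of $\{1\le|a|\le2M,\ |\arg a|\le\varphi\}$, with $\varphi=\frac\pi2(1-9b/\sigma)$. On the two rays, $|1-a/M|\ge\sin\varphi$. So for $\Re S\ge0$,
$$|m_M^{(j)}(S)|\le C_j(\log M)^{j+1}(2M)^{\Re S}\,e^{\varphi|\Im S|}\,e^{C_*M/\sigma^2}, \tag{8}$$
where $C_*$ depends only on $b$. Also $m_M(S)=(1+O(1/M))/\Gamma(1-S)$, locally uniformly.

Let $s'=s+\hat w^2+2\hat w\hat x$. After rescaling the variables,
$$\mathbb P\big(\log Z-\log(g_M/M)\le\mu_0+\mu_1+\sigma s'\big)=\mathcal P(1/\sigma),$$
where
$$\mathcal P(\varepsilon)=\sum_k\frac{(-1)^k}{k!^2}\iint\varepsilon^k\Delta_k(\varepsilon z,\varepsilon v)\,\Delta'_k(z,v)\,e^{-Q(\varepsilon z,\varepsilon v)/2}\,m_M(\varepsilon S)\,e^{-s'S}\prod_ie^{\Phi_\varepsilon(z_i)-\Phi_\varepsilon(v_i)}\,dv\,dz .$$

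With $l(a)=\log(\sin\pi a/\pi a)$, Cauchy's formula gives
$$\varepsilon^k\Delta_k(\varepsilon z,\varepsilon v)=\det\Big[\frac1{v_i-z_j}\Big]\exp\Big(\sum_{i<j}\big[l(\varepsilon z_i-\varepsilon z_j)+l(\varepsilon v_i-\varepsilon v_j)\big]-\sum_{i,j}l(\varepsilon v_i-\varepsilon z_j)\Big).$$
The derivatives of $l$ are bounded on $|\Re a|\le\frac12$. Those of $\log\Gamma(1+a)$ grow at most logarithmically there. Together with (6), this shows that $\varepsilon$-derivatives of the factors other than $m_M$ cost only polynomials in $k$ and the integration variables.

Lemma 1, applied with $d=3b\varepsilon$, absorbs $e^{-Q/2}$ and the factor $e^{\varphi|\Im\varepsilon S|}$ from (8). The bound (7) absorbs the polynomials. Finally, $(2M)^{3bk/\sigma}|e^{-s'S}|\le C^k$ for $s\ge s_0-1$. Summing over $k$ gives, for each $j$ and large $\sigma$,
$$\sup_{0\le\varepsilon\le1/\sigma}|\mathcal P^{(j)}(\varepsilon)|\le C_j(\log M)^{j+1}e^{C_*M/\sigma^2}. \tag{9}$$

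The Taylor coefficients of $\mathcal P$ at $0$ are uniformly bounded, and Lipschitz in $s,\hat x,\hat w$. They change by $O(1/M)$ when $m_M(S)$ is replaced by $1/\Gamma(1-S)$.

### 4.3 The limit and its first correction

We have
$$\Phi_0(z)+s'z=\text{const}-z^3/3-\tau z^2+sz,\qquad \tau=-\hat x-\hat w.$$
The identity $e^{-s(v-z)}/(v-z)=\int_s^\infty e^{-X(v-z)}dX$ and Andréief's identity turn $\mathcal P(0)$ into the Fredholm series of (1). Thus $\mathcal P(0)=F_\tau(s)$, up to $O(\sigma^{-2})$ when $x\neq0$.

Now let $x=0$, and let $\gamma_E$ be Euler's constant. The factors of the integrand contribute the following terms to its logarithm.

| Factor | Order $\varepsilon$ | Order $\varepsilon^2$ |
|---|---|---|
| $\varepsilon^k\Delta_k$ | $0$ | $\pi^2S^2/6$ |
| $e^{-Q/2}$ | $0$ | $-\pi^2S^2/12$ |
| $1/\Gamma(1-\varepsilon S)$ | $-\gamma_ES$ | $-\pi^2S^2/12$ |
| $\prod e^{\Phi_\varepsilon(z_i)-\Phi_\varepsilon(v_i)}$ | $\gamma_ES$ | $\sum_i(q(z_i)-q(v_i))$ |

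The first-order terms cancel, and so do all the second-order terms that couple different strings. What remains is the series for $R$.

Fix $\delta>0$ and take $M=\lceil12\delta^{-2}\sigma^2\log\sigma\rceil$. Apply Taylor's theorem and (9) with $j>12C_*\delta^{-2}+4$. This gives
$$\mathcal P(1/\sigma)=F_\tau(s)+\sigma^{-2}R(s)+O_\delta(\sigma^{-3}).$$
Chernoff's bound gives
$$\mathbb P\big(|\log(g_M/M)|>\delta/\sigma\big)\le2e^{-M\delta^2/4\sigma^2}\le2\sigma^{-3}.$$
Removing $g_M$ therefore shifts $s$ by at most $\delta\sigma^{-2}$, at a total cost $C\delta\sigma^{-2}+O_\delta(\sigma^{-3})$. Since $\delta$ is arbitrary, the expansion in Theorem 2 follows.

For general $x$, keeping only the leading term gives the following statement for the padded polymer:
$$\mathbb P\big(\log Z\le\mu_0+\mu_1+\sigma(s+\hat w^2+2\hat w\hat x)\big)=F_\tau(s)+O(\sigma^{-1}). \tag{10}$$

### 4.4 The correction does not vanish

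Let $R_k$ be the $k$-string term of $R$. Substitute $v=\eta+p/2$ and $z=\eta-p/2$ in $R_1$. Fourier inversion gives, for large real $p$,
$$\int_{\mathbb R}e^{ps}R_1(s)\,ds=-e^{p^3/12}\int_{\Re\eta>0}\frac{2\eta+p}{2\eta p^2}\big[q(\eta-\tfrac p2)-q(\eta+\tfrac p2)\big]e^{p(\eta^2+2\tau\eta)}\,d\eta .$$
The integrals are Gaussian. The leading term is a non-zero multiple of $e^{p^3/12}p^4\operatorname{erfc}(-\tau\sqrt p)$, and the others are smaller by $O(1/p)$. The modulus is therefore at least $e^{p^3/12-Cp}$.

The lines $\Re z=-\sqrt s$ and $\Re v=\sqrt s+1$ give
$$\sum_{k\ge2}|R_k(s)|\le e^{-\frac83s^{3/2}+Cs}.$$
If $R$ vanished on $[s_0,\infty)$, then $|R_1(s)|\le e^{-2s^{3/2}}$ for large $s$. Since also $|R_1(s)|\le Ce^{-3bs}$ for all $s$, the transform would be at most $e^{p^3/27+Cp}$. This contradiction completes the proof of Theorem 2. ∎

## 5 Return to the homogeneous polymer

In this section $\gamma$ is fixed. "With high probability" (w.h.p.) means with probability $1-O(N^{-p})$ for any chosen $p$, with constants depending on $p$. Union bounds over sites and endpoints are then harmless.

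### 5.1 Three estimates and a truncation

Consider a rectangle with shapes $\alpha_i+\beta_j$, with $L\le CN$ rows and columns in total, and with corner-to-corner partition function $Z$. Put
$$f(z)=-\sum_i\psi(\alpha_i-z)-\sum_j\psi(\beta_j+z).$$

**(a) Burke property** [5,14]. Append a last row of shapes $\beta_j+z$ and a last column of shapes $\alpha_i-z$, meeting at a corner of weight $1$. Let $Z^z$ be the partition function to that corner, as a function of the starting site. Its consecutive ratios along any row are independent inverse-gamma variables of shapes $\beta_j+z$. Along any column they are independent, of shapes $\alpha_i-z$.

**(b) Upper tail.** We use the change of measure of Rains and of Emrah, Janjigian and Seppäläinen [15]. Apply (a) at $z-\lambda/2$, and reweight by the power $-\lambda$ of the weights in the appended row. This raises their shapes by $\lambda$. The quotient of the partition function by the product of these weights is a product of column ratios. Keeping only the paths through the last corner of the rectangle gives
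$$\mathbb EZ^\lambda\le C\prod_i\frac{\Gamma(\alpha_i-z-\lambda/2)}{\Gamma(\alpha_i-z+\lambda/2)}\prod_j\frac{\Gamma(\beta_j+z-\lambda/2)}{\Gamma(\beta_j+z+\lambda/2)}.$$
When the arguments stay in a compact subset of $(0,\infty)$, Markov's inequality gives w.h.p.
$$\log Z\le f(z)+CL\lambda^2+C\lambda^{-1}\log N .$$

**(c) Lower tail** [16, Section 8.1]. For a homogeneous rectangle with side ratio in a compact subset of $(0,\infty)$, for large $L$ and $a\ge1$,
$$\mathbb P\big(\log Z\le\min f-aL^{1/3}\big)\le e^{-c\min(a^{3/2},\,aL^{1/3})}.$$
Hence $\log Z\ge\min f-CL^{1/3}\log N$ w.h.p. For bounded $L$, a single path gives the same conclusion.

Set $r_*=N^{2/3}\log N$. By (c), the term $r=0$ of $Z_w$ has logarithm at least $\mu_0-CN^{1/3}\log N$ w.h.p. For $r>r_*$, apply (b) with $\lambda=N^{-1/3}$ and $z=c'r/N$, where $c'$ is small. Since
$$f(z)=\mu_0-2(r+x)\psi'(\theta)z+O(1+Nz^2),$$
we get $\log(e^{-wr}Z_r)\le\mu_0-c''r^2/N$. Restricting the sum to $r\le r_*$ therefore changes the free energy by at most $\log2$.

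For the padded polymer, subtract $\kappa$ from the row parameters and add it to the column parameters. By (3), $f(z)$ changes by $\mu_1+O(1+N^{2/3}z^2+|\kappa|r)$ when $r<n$, and by $O(N^{2/3})$ otherwise. Applying (c) to the added block and to the homogeneous rectangle bounds the term $r=0$ from below. So the same truncation is valid.

We use three truncated free energies:

- $X_w$ is that of $Z_w(x,t)$.
- $X^\kappa$ has zero slope and shape $\gamma+2\kappa$ in the columns $j\ge m$.
- $X^\kappa_{\rm pad}$ is that of the padded polymer.

### 5.2 The slope

**Lemma 3.** Let $\kappa=\hat w/\sigma$ and $\delta=CN^{-2/3}\log^3N$. There is a coupling in which, w.h.p.,
$$X^{\kappa+\delta}-CN^{1/5}\log N\le X_w\le X^{\kappa-\delta}+CN^{1/5}\log N .$$

*Proof.* Couple the inverse weights $g=1/\omega$ of all shapes $p$ by quantiles. Implicit differentiation gives
$$\vartheta:=\frac{d\log g}{dp}=g^{-p}e^{g}\int_g^\infty(\log y-\psi(p))\,y^{p-1}e^{-y}\,dy>0 .$$
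This behaves like $|\log g|/p$ as $g\to0$, and like $(\log g)/g$ as $g\to\infty$.

W.h.p. $N^{-C}\le g\le C\log N$ at all sites, for all $p$ near $\gamma$. On this range $\vartheta\ge c/\log N$ and $|d\vartheta/dp|\le C\log^2N$. Therefore $\omega e^{-\epsilon\vartheta}$, evaluated at $p=\gamma$, lies between the weights of shapes $\gamma+\epsilon\pm C\epsilon^2\log^3N$.

Let $\phi(\epsilon)$ be the truncated free energy with slope $w-\epsilon\psi'(\theta)$ and weights $\omega e^{-\epsilon\vartheta}$ in the columns $j\ge m$. It is convex in $\epsilon$, and
$$\phi(0)=X_w\ge\mu_0-CN^{1/3}\log N.$$

For $\epsilon=\pm N^{-1/5}$, apply (b) with $z=0$ and $\lambda=N^{-1/3}$. The change of slope cancels the first-order change $-r\epsilon\psi'(\theta)$ of $f(0)$. Both $|w|r_*$ and $r_*\epsilon^2\log^3N$ are $O(N^{1/3}\log N)$. Hence
$$\phi(\pm N^{-1/5})\le\mu_0+CN^{1/3}\log N .$$
Convexity now gives
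$$|\phi(2\kappa)-\phi(0)|\le C|\kappa|N^{1/5}N^{1/3}\log N\le CN^{1/5}\log N.$$
At $\epsilon=2\kappa$ the slope is zero, so $\phi(2\kappa)$ lies between $X^{\kappa+\delta}$ and $X^{\kappa-\delta}$. ∎

### 5.3 The position

The next lemma is a quantitative form of slow decorrelation [17]. It is proved by comparison with stationary models, as in [5,18].

**Lemma 4.** For $\kappa=O(N^{-1/3})$, w.h.p.
$$|X^\kappa_{\rm pad}-X^\kappa-\mu_1|\le CN^{2/9}\log N .$$

*Proof.* We may assume $x\ne0$. Write $e^{X^\kappa_{\rm pad}}=\sum_\ell B_\ell H_\ell$. Here $B_\ell$ is the partition function from $(1,1)$ to $(I,\ell)$, and $H_\ell$ is the one from $(I+1,\ell)$ to the endpoints $r\le r_*$.

For $\ell_0=J+1$ we have $\log H_{\ell_0}=X^\kappa$. By (c) and (3), $\log B_{\ell_0}\ge\mu_1-CN^{2/9}\log N$. This proves the lower bound.

Put $\eta=N^{-2/9}$ and $D=\ell-\ell_0$. We claim that w.h.p., for all $\ell$,
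$$\log(H_\ell/H_{\ell_0})\le D\psi(\theta)+C\eta|D|+C\eta^{-1}\log N . \tag{11}$$

It suffices to prove this for the partition function $Z(\ell)$ to each endpoint separately. Let $D>0$, and apply (a) at that endpoint with $z=\eta$. Split $Z^\eta=Z^{\rm row}+Z^{\rm col}$ according to whether the path ends along the appended row or the appended column. Exchanging the tails of two crossing paths gives
$$\frac{Z(\ell)}{Z(\ell_0)}\le\frac{Z^{\rm col}(\ell)}{Z^{\rm col}(\ell_0)} .$$

For the rectangle starting at $(I+1,\ell_0)$, we have $f'(0)=O(r_*)$ and $f''\ge cN$. By (a), $\log Z^\eta(\ell_0)$ is the sum of two sums of independent variables. Bernstein's inequality gives
$$\log Z^\eta(\ell_0)\ge f(\eta)-C\sqrt{N\log N}\ge f(0)+cN^{5/9}.$$

On the other hand, $Z^{\rm row}$ is the partition function of the rectangle with one more row, of parameter $\eta$. Use the moment bound in (b) with $z=0$ and $\lambda=N^{-1/3}$. The extra row adds $O(1/\eta)$, so
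$$\log Z^{\rm row}(\ell_0)\le f(0)+CN^{1/3}\log N.$$
Thus $Z^{\rm col}(\ell_0)\ge\frac12Z^\eta(\ell_0)$, and consequently $Z(\ell)/Z(\ell_0)\le2Z^\eta(\ell)/Z^\eta(\ell_0)$.

By (a), the logarithm of the last ratio is a sum of independent variables with mean $D\psi(\theta)+O(\eta|D|)$. Its deviation is at most $C\sqrt{|D|\log N}+C\log N$, and (11) follows. For $D<0$, use $z=-\eta$ and exchange the roles of the appended row and column.

Finally, apply (b) to $B_\ell$ with $\lambda=\eta$ and $z=A\eta\operatorname{sgn}D$. By (3), for large $N$,
$$\log B_\ell\le\mu_1-D\psi(\theta)-\tfrac12A\psi'(\theta)\eta|D|+C_AN^{2/9}\log N .$$
For a large constant $A$, the negative term absorbs $C\eta|D|$ in (11). Summing over $\ell$ proves the upper bound. ∎

*Proof of Theorem 1.* By the truncation and Lemmas 3 and 4, $\log Z_w(x,t)+\mu_1$ lies w.h.p. between the padded free energies with parameters $\kappa\pm\delta$, up to $CN^{2/9}\log N$. Apply (10) to both. This error shifts $s$ by $O(N^{-1/9}\log N)$, and $\hat w$ changes by $\sigma\delta=O(N^{-1/3}\log^3N)$. The Lipschitz continuity of $F_\tau(s)$ in $s$ and $\tau$ completes the proof. ∎

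### 5.4 GUE and GOE limits

Quastel and Remenik [4] showed that $F_\tau(s-\tau^2)\to F_2(s)$ as $\tau\to-\infty$, and that $F_\tau(s)\to F_1(2^{2/3}s)$ as $\tau\to+\infty$. Let $\chi_1$ and $\chi_2$ have the laws $F_1$ and $F_2$. Taking $t\to\infty$ first, Theorem 1 gives, in law on the scale $\sigma$,
$$\log Z_w-\mu_0\simeq\sigma\chi_2-\frac{2\psi'(\theta)^2}{|\psi''(\theta)|}\frac{x^2}{t+1}\qquad(\hat x+\hat w\to+\infty),$$
$$\log Z_w-\mu_0\simeq2^{-2/3}\sigma\chi_1+wx+\frac{|\psi''(\theta)|}{8\psi'(\theta)^2}(t+1)w^2\qquad(\hat x+\hat w\to-\infty).$$

The scale used in [1] is $\lambda\sim2^{-2/3}\sigma$. These formulas establish the two limits predicted there, with corrected constants. In particular, the GUE amplitude is $2^{2/3}\lambda$ and the parabola is concave.

As $\gamma\to\infty$, the ratio $|\psi''(\theta)|/\psi'(\theta)^2$ tends to $1$. The deterministic terms become $-2x^2/t$ and $wx+w^2t/8$. After rescaling by the lattice spacing, these are the droplet and flat terms of the KPZ crossover in [2].
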